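\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Unconditional stability for a FSI problem]{Unconditional stability of equilibria and sharp decay\\ for a fluid-solid interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rigid body held by an undamped spring in a uniform stream of a Navier--Stokes liquid that fills the rest of the three-dimensional space. We prove that there is an absolute constant $\lambda_*>0$ such that, for Reynolds numbers $\lambda\le\lambda_*$, the equilibrium is stable and attracts all weak solutions whose initial perturbation has finite energy, however large. The threshold does not depend on the shape of the body, on its mass, or on the spring. We also determine the rate of convergence: localized perturbations decay in $L^2$ like $t^{-1/2}$, with an explicit asymptotic constant. For stiff springs, we obtain asymptotic stability in the whole range of the variational uniqueness criterion. The stability theorem previously available concerned small perturbations, under a hypothesis which, as we show, no equilibrium satisfies.

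\smallskip\noindent
{\bf Primary AMS code.} 76D05, 74F10, 35B35, 35B40
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elastically mounted body exchanges energy with the viscous stream around it. In a fast stream this exchange can feed sustained vibrations, which are the subject of an extensive engineering literature \cite{Bev,Will}. In a slow stream one expects viscosity to bring the body back to rest, however violently it has been displaced, and even if its support has no damping. The purpose of this paper is to prove this in three dimensions, with a meaning of ``slow'' that is the same for all bodies and all springs.

We work with the model of Bonheure, Galdi and Gazzola \cite{BGG}; see also Galdi \cite{Ga22}. A rigid body $\mathscr B$ translates under a linear restoring force in an unbounded Navier--Stokes liquid, whose velocity at infinity is measured by the Reynolds number $\lambda$. It is proved in \cite[Theorem 6]{BGG} that an equilibrium always exists, and that it is unique if $\lambda<\lambda_1$, where $\lambda_1=\lambda_1(\lambda)>0$ is defined by a variational problem. The stability result \cite[Theorem 8]{BGG} involves a second variational quantity $\lambda_2=\lambda_2(\lambda)\in[0,\lambda_1]$. It states that, if $\lambda<\lambda_2$, perturbations that are small in $W^{1,2}$ exist globally and tend to zero in the Dirichlet norm, together with the displacement and velocity of $\mathscr B$. The authors point out that the positivity of $\lambda_2$ is an assumption which could fail, and they leave open the rate of decay, which they expect to be algebraic.

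Hopf bifurcation for this model is studied in \cite{BGG2}, and the large-time behavior of a related model in a planar channel in \cite{BHPS}. For a body without a spring in $\R^3$, the stability of the rest state under small perturbations is proved in \cite{EMT,Ga23}, and weak solutions are studied in \cite{MP}. Hishida \cite{Hi} proved the stability of small nontrivial motions of a ball, including motions with a wake, again for small perturbations. Stability under large perturbations of finite energy is known when the obstacle is fixed \cite{MS,BM} or absent \cite{KPS,HS}.

Our first finding is that $\lambda_2=0$ for every body, every $\lambda>0$ and every equilibrium; see Theorem \ref{th:void}. Thus the condition $\lambda<\lambda_2$ is never met. The cause is the infinite kinetic energy of the wake, discovered by Finn \cite{Finn}. In the frame of the body, any motion of $\mathscr B$ shifts the entire wake, and the corresponding term in the energy balance is not controlled by the dissipation.

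Our main result, Theorem \ref{th:main}, shows that stability holds nonetheless, and for perturbations of arbitrary size. If $\lambda$ does not exceed an {\it absolute} constant $\lambda_*$, the energy of every weak solution of the perturbation problem stays below a fixed multiple of its initial value. The solution eventually becomes strong and tends to zero in $W^{1,2}$, while $\mathscr B$ returns to its equilibrium position. For small data we recover all the conclusions of \cite[Theorem 8]{BGG}.

We then determine the rate of decay; see Theorem \ref{th:rate}. For $0<\gamma\le\frac12$, the perturbation is $O(t^{-\gamma})$ in the energy norm if and only if the heat flow of its initial velocity is. For more localized data, $t^{1/2}$ times its $L^2$ norm converges to an explicit limit, which is positive exactly when the initial displacement of $\mathscr B$ has a component across the stream. Finally, Theorem \ref{th:stiff} treats the whole range $\lambda<\lambda_1$. There we prove asymptotic stability for all sufficiently stiff springs, and the admissible initial energy is proportional to the stiffness.

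The idea of the proofs is to compare the solution with a flow whose wake is left behind along the actual path of the body. This flow is obtained from a linear equation that can be solved explicitly. It stays small in weak $L^3$ whatever the path, and its distance from the steady flow is controlled in $L^2(0,\infty;L^5)$ by the velocity of $\mathscr B$, hence by the viscous dissipation. Neither the mass nor the spring enters this argument. The shape is eliminated by comparing the drag of $\mathscr B$ with its Newtonian capacity. We do not compute a numerical value of $\lambda_*$, and we do not decide whether $\lambda<\lambda_1$ implies stability for soft springs.

The paper is organized as follows. Section \ref{sec:form} contains the equations. In Section \ref{sec:frame} we fix the function spaces and construct weak solutions. Section \ref{sec:main} is devoted to the main results: the structure of the equilibria (Section \ref{sec:eq}), their unconditional stability (Section \ref{sec:stab}), the rate of decay (Section \ref{sec:rate}) and the case of stiff springs (Section \ref{sec:stiff}).

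\section{Formulation of the Problem}\label{sec:form}

The body occupies the closure $\Omega_0$ of a bounded domain of class $C^2$ containing the origin, and the liquid occupies the exterior domain $\Omega=\R^3\setminus\Omega_0$. Lengths are scaled so that $\operatorname{diam}\Omega_0=1$. In a frame attached to $\mathscr B$, the dimensionless equations of \cite[Section 2]{BGG} are
\begin{equation}\label{eq:full}
\begin{gathered}
\partial_tv-\Delta v+\nabla p=\lambda\,[\partial_1v+(\dot\delta-v)\cdot\nabla v],\qquad \Div v=0\qquad\text{in }\Omega\times(0,\infty),\\
v|_{\partial\Omega}=\dot\delta+e_1,\qquad \lim_{|x|\to\infty}v=0,\qquad
\ddot\delta+\omega_{\sf n}^2\delta+\varpi\int_{\partial\Omega}\mathbb T(v,p)\cdot n=0 .
\end{gathered}
\end{equation}
Here $\delta$ is the elongation of the spring, $\mathbb T(v,p)=\nabla v+(\nabla v)^\top-p\,\mathbb I$, and $n$ is the unit normal pointing into $\Omega_0$. The Reynolds number $\lambda>0$ is the speed of the stream times the diameter of $\mathscr B$, divided by the kinematic viscosity. The constants $\omega_{\sf n},\varpi>0$ are the natural frequency of the oscillator and the liquid-to-body mass ratio.

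By an {\it equilibrium} we mean a time-independent solution $(v_0,p_0,\delta_0)$ of \eqref{eq:full} in the class of \cite[Theorem 6]{BGG}. There is one for every $\lambda>0$, and the equations for $(v_0,p_0)$ do not involve $\omega_{\sf n}$ or $\varpi$. We only use the following properties (see also \cite[Theorem X.6.4]{Gab}):
\begin{equation}\label{eq:class}
v_0\in L^q(\Omega)\ \ (2<q\le\infty),\quad \nabla v_0\in L^r(\Omega)\ \ (\tfrac43<r\le 6),\quad D^2v_0\in L^2(\Omega),\quad p_0\in W^{1,2}(\Omega).
\end{equation}
Given an equilibrium, we set
\[
U:=\lambda v_0\ \text{ in }\Omega,\quad U:=\lambda e_1\ \text{ in }\Omega_0,\quad
F:=\lambda\int_{\partial\Omega}\mathbb T(v_0,p_0)\cdot n,\quad m:=\frac1\varpi,\quad \kappa:=\frac{\omega_{\sf n}^2}{\varpi}.
\]
We write the perturbation as $u:=\lambda(v-v_0)$, $\chi:=\lambda(\delta-\delta_0)$, put $\xi:=\dot\chi$, and extend $u$ by $\xi$ to $\Omega_0$. After renaming the pressure, \eqref{eq:full} becomes
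\begin{equation}\label{eq:pert}
\begin{gathered}
\partial_tu-\Delta u+\nabla p=N(u):=(\lambda e_1-U)\cdot\nabla u+(\xi-u)\cdot\nabla(U+u),\quad \Div u=0\quad\text{in }\Omega\times(0,\infty),\\
u|_{\partial\Omega}=\xi,\qquad m\dot\xi+\kappa\chi+\int_{\partial\Omega}\mathbb T(u,p)\cdot n=0,\qquad u(0)=u^0,\quad\chi(0)=\chi^0 .
\end{gathered}
\end{equation}
The initial velocity of $\mathscr B$ is the value of $u^0$ in $\Omega_0$. Notice that $N(u)=0$ in $\Omega_0$.

\section{Functional framework}\label{sec:frame}

\subsection{Notation and function spaces}

Unless a domain is indicated, the scalar product $(\cdot,\cdot)$ of $L^2$ and the norms $\|\cdot\|_q$, $\|\cdot\|_{j,2}$, $\|\cdot\|_{q,\infty}$ of $L^q$, $W^{j,2}$ and weak $L^q$ refer to the whole of $\R^3$. We put $B_R=\{|x|<R\}$. If a field $\varphi$ is constant in $\Omega_0$, its value there is denoted by $\varphi_*$. Let
\begin{gather*}
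\cH:=\{\varphi\in L^2:\ \Div\varphi=0\text{ in }\R^3,\ \varphi\text{ is constant in }\Omega_0\},\qquad \cV:=\cH\cap W^{1,2},\\
\cD:=\{\varphi\in L^6:\ \nabla\varphi\in L^2,\ \Div\varphi=0,\ \varphi\text{ is constant in }\Omega_0\},\qquad \cD_0:=\{\varphi\in\cD:\ \varphi_*=0\}.
\end{gather*}
We equip $\cH$ with $\langle\varphi,\psi\rangle:=(\varphi,\psi)_\Omega+m\,\varphi_*\cdot\psi_*$, whose norm is equivalent to $\|\cdot\|_2$, and $\cD$ with $(\nabla\varphi,\nabla\psi)$. The latter is twice the $L^2$ product of the symmetric gradients, and $\cV$ is dense in $\cH$; see \cite[Lemmas 1 and 3]{BGG}. In this notation the two thresholds of \cite{BGG} are given by
\begin{equation}\label{eq:l12}
\frac\lambda{\lambda_1}=\sup_{0\ne\varphi\in\cD_0}\frac{(\varphi\cdot\nabla\varphi,U)}{\|\nabla\varphi\|_2^2},\qquad
\frac\lambda{\lambda_2}=\sup_{0\neq\varphi\in\cD}\frac{((\varphi-\varphi_*)\cdot\nabla\varphi,U)}{\|\nabla\varphi\|_2^2}.
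\end{equation}

The Fourier transform is $\wh g(k)=\int e^{-ik\cdot x}g(x)\,dx$. We denote by $\PP$ the Leray projector of $\R^3$, as well as its symbol $\mathbb I-k\otimes k/|k|^2$, and by $\Pi$ the multiplier with symbol $1_{\{|k|\le1\}}$. We use the H\"older inequality in weak Lebesgue spaces, the Hausdorff--Young inequality and its weak form $\|\wh g\|_{q',\infty}\le c_q\|g\|_{q,\infty}$ ($1<q<2$), and the estimate
\begin{equation}\label{eq:hardy}
|(\varphi\cdot\nabla\varphi,W)|\le c\,\|W\|_{3,\infty}\|\nabla\varphi\|_2^2\qquad(\varphi\in\cD),
\end{equation}
which follows from the Sobolev embedding into the Lorentz space $L^{6,2}$. For functions of time, $(g_1*g_2)(t)=\int_0^tg_1(t-s)g_2(s)\,ds$.

Throughout the paper {\it the letter $c$ denotes absolute constants}. Constants that may depend on other quantities are denoted by $C$.

\subsection{Basic properties}

Fix, once and for all, $\zeta\in C_0^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_2}$.

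\begin{lem}\label{lem:cut}
There is a linear operator $\sL$, independent of the body, with the following properties. The field $\sL\psi$ depends only on $\psi|_{B_3}$, vanishes outside $B_3$, equals $\psi$ in $B_2$, and is solenoidal if $\psi$ is. Moreover,
\[
\|\sL\psi\|_{j,2}\le c\,\|\psi\|_{j,2,B_3}\qquad(j=0,1,2),
\]
and $\sL$ is bounded in $L^q$, $2\le q\le6$, and in weak $L^3$.
\end{lem}

\begin{proof}
Put $\sL\psi=\zeta\psi-\mathsf B(\nabla\zeta\cdot\psi)$, where $\mathsf B$ is the Bogovski\u{\i} operator of $B_3\setminus\overline{B_2}$, extended to data with nonzero mean by first subtracting a multiple of a fixed test function. This operator is bounded from $L^2$ to $W_0^{1,2}$ and from $W^{1,2}_0$ to $W^{2,2}_0$, and $\Div\mathsf Bg=g$ if $\int g=0$; see \cite[Theorem III.3.3]{Gab}. Since $\int\nabla\zeta\cdot\psi=0$ for solenoidal $\psi$, all claims follow.
\end{proof}

We set $\sR:=I-\sL$. Then $\sR\psi=0$ in $B_2\supset\Omega_0$, and $\|\nabla\sR\psi\|_2\le c\|\nabla\psi\|_2$ for $\psi\in L^6$.

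For a compact set $S$, let $\capa S$ be the infimum of $\|\nabla\phi\|_2^2$ over all $\phi\in C_0^\infty(\R^3)$ equal to $1$ near $S$. Put
\[
\Gamma:=\capa\Omega_0\in(0,4\pi].
\]
As $\Omega_0$ is of class $C^2$, each component of $\varphi\in\cD$ can be approximated by test functions having the same constant value near $\Omega_0$. Hence
\begin{equation}\label{eq:cap}
\Gamma\,|\varphi_*|^2\le\|\nabla\varphi\|_2^2\qquad(\varphi\in\cD).
\end{equation}
This is a lower bound for the Stokes drag; sharper ones are in \cite{BWGH}. To make our threshold independent of the shape, we also need an upper bound.

\begin{lem}\label{lem:drag}
There is $H\in\cD$ with $H_*=e_1$ and $\|\nabla H\|_2^2\le\frac{3\pi}4\,\Gamma$.
\end{lem}

\begin{proof}
Let $H$ minimize $\|\nabla H\|_2$ in $\cD$ under the constraint $H_*=e_1$. It solves the Stokes equations in $\Omega$ and is of class $W^{2,2}$ up to $\partial\Omega$. Its traction defines a vector measure $\mu$ on $\partial\Omega$, with density in $L^2(\partial\Omega)$, such that $(\nabla H,\nabla\psi)=\int\psi\cdot d\mu$ for all solenoidal $\psi\in C_0^\infty(\R^3)$ and, by density, for $\psi=H$. Therefore
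\[
|k|^2\wh H=\PP\wh\mu,\qquad \|\nabla H\|_2^2=e_1\cdot\wh\mu(0).
\]
For a unit vector $\theta$, let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp$, and let $\sigma_\theta$ be the image of the scalar measure $\theta\cdot\mu$ under $\pi_\theta$. It is supported in $\pi_\theta\Omega_0$, and $\wh\sigma_\theta(k)=\theta\cdot\wh\mu(\pi_\theta k)$. Newtonian capacity does not increase under contractions \cite[Chapter II]{La}, so $\capa(\pi_\theta\Omega_0)\le\Gamma$. Testing $\sigma_\theta$ with functions equal to $1$ near $\pi_\theta\Omega_0$, we get
\[
|\theta\cdot\wh\mu(0)|^2\le\frac\Gamma{(2\pi)^3}\int_{\R^3}\frac{|\wh\sigma_\theta(k)|^2}{|k|^2}\,dk
=\frac{\pi\Gamma}{(2\pi)^3}\int_{\theta^\perp}\frac{|\theta\cdot\wh\mu(k)|^2}{|k|}\,dk .
\]
We average over $\theta$. For $G\ge0$, the mean of $\int_{\theta^\perp}G(k,\theta)\,dk$ over the unit sphere equals $\int_{\R^3}\overline G(k)\,(2|k|)^{-1}dk$, where $\overline G(k)$ is the mean of $G(k,\cdot)$ over the unit circle of $k^\perp$. The mean of $|\theta\cdot\wh\mu(k)|^2$ over that circle is $\frac12|\PP\wh\mu(k)|^2$. Consequently,
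\[
\frac13\|\nabla H\|_2^4\le\frac13|\wh\mu(0)|^2\le\frac{\pi\Gamma}{4(2\pi)^3}\int_{\R^3}\frac{|\PP\wh\mu|^2}{|k|^2}\,dk=\frac{\pi\Gamma}4\|\nabla H\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Weak and strong solutions}

In this subsection $\lambda>0$ is arbitrary. The energy of a perturbation is
\[
E:=\tfrac12\langle u,u\rangle+\tfrac\kappa2|\chi|^2=\tfrac12\big(\|u\|_{2,\Omega}^2+m|\xi|^2+\kappa|\chi|^2\big).
\]
If $u\in\cV$ and $\xi=u_*$, the transport terms do not contribute to $(N(u),u)$, and \eqref{eq:class}, \eqref{eq:cap} give
\begin{equation}\label{eq:Nuu}
|(N(u),u)|=|((\xi-u)\cdot\nabla U,u)|\le C\,\|\nabla u\|_2\|u\|_2 .
\end{equation}

\begin{defi}
Let $(u^0,\chi^0)\in\cH\times\R^3$. A pair $(u,\chi)$ is a {\it weak solution} of \eqref{eq:pert} if $u:[0,\infty)\to\cH$ is weakly continuous, $u\in L^2_{\rm loc}([0,\infty);\cV)$, $u(0)=u^0$, $\chi(t)=\chi^0+\int_0^tu_*$, and the following hold.

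(a) For all $T>0$ and $\varphi\in W^{1,\infty}(0,T;\cV)$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{eq:weak}
\frac d{dt}\langle u,\varphi\rangle-\langle u,\partial_t\varphi\rangle+(\nabla u,\nabla\varphi)+\kappa\chi\cdot\varphi_*=(N(u),\varphi).
\end{equation}

(b) For $s=0$ and almost every $s>0$ (the {\it admissible} times), and for all $t\ge s$,
\begin{equation}\label{eq:sei}
E(t)+\int_s^t\|\nabla u\|_2^2\le E(s)+\int_s^t(N(u),u).
\end{equation}

A solution is {\it strong} on a compact interval $I$ if $u\in C(I;\cV)\cap W^{1,2}(I;\cH)\cap L^2(I;W^{2,2}(\Omega))$.
\end{defi}

A strong solution has $\chi\in W^{2,2}(I)$ and satisfies the equations \eqref{eq:pert} almost everywhere, with $\nabla p\in L^2(I;L^2(\Omega))$. This is the class considered in \cite[Theorem 8]{BGG}.

\begin{prop}\label{prop:sol}
{\rm(a)} For every $(u^0,\chi^0)\in\cH\times\R^3$ there is a weak solution.

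Furthermore, there are $\varepsilon_1,C>0$, depending on $\Omega,U,m,\kappa$, for which the following hold.

{\rm(b)} If $u^0\in\cV$ and $\|u^0\|_{1,2}+|\chi^0|\le\varepsilon_1$, all weak solutions coincide on $[0,2]$ and are strong there.

{\rm(c)} If a weak solution satisfies $\sup_{[t-2,t]}E\le\varepsilon_1$ for some $t\ge2$, then it is strong on $[t,t+1]$, and $\|u(t)\|_{1,2}^2\le C\sup_{[t-2,t]}E$.
\end{prop}

\begin{proof}
(a) We follow Leray \cite{Le}. In $N(u)$ replace $(\xi-u)\cdot\nabla u$ by $(\xi-J_lu)\cdot\nabla u$, where $J_l$, $l\in\mathbb N$, are mollifiers on $\R^3$. This preserves \eqref{eq:Nuu}. Since $\|J_lu\|_\infty\le C_l\|u\|_2$, the Galerkin method gives global solutions $u_l\in L^2(0,T;\cV)\cap W^{1,2}(0,T;\cV')$, which satisfy \eqref{eq:sei} with equality. By Gronwall's lemma they are bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$, and their time derivatives are bounded in $L^{4/3}(0,T;\cV')$. A subsequence therefore converges, weakly in $\cH$ at every time and strongly in $L^2(0,T;L^2_{\rm loc})$, to a solution of \eqref{eq:weak}. To obtain \eqref{eq:sei}, it suffices to have strong convergence in $L^2(0,T;L^2)$, and this follows from
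\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\ \sup_l\ \sup_{t\le T}\|u_l(t)\|_{2,\R^3\setminus B_{3R}}=0 .
\end{equation}

To prove \eqref{eq:tight}, drop the index $l$ from $u_l$, let $R\ge2$, and put
\[
\theta_R:=1-\zeta(\cdot/R),\qquad \tilde u:=\PP\sR^*u=u-\PP\sL^*u,\qquad \mathsf T_Ru:=\sR\PP(\theta_R\tilde u),
\]
with adjoints taken in $L^2$. Since $\sL^*u$ is supported in $\overline{B_3}$, we have $|\nabla^j(\tilde u-u)|\le C|x|^{-3-j}\|u\|_2$ for $|x|\ge4$, $j=0,1$. Also, $\PP(\theta_R\tilde u)=\theta_R\tilde u-\nabla\Delta^{-1}(\nabla\theta_R\cdot\tilde u)$ and $\sR(\theta_Ru)=\theta_Ru$. Hence
\[
\mathsf T_Ru=\theta_Ru+r,\qquad \|r\|_2+R^{1/2}\|r\|_3+R\|\nabla r\|_2\le C\|u\|_2 .
\]
The operator $\mathsf T_R$ is bounded in $\cV$. It is symmetric for $\langle\cdot,\cdot\rangle$, because it is symmetric in $L^2$ and $(\mathsf T_Ru)_*=0$. We test the regularized equation with $\mathsf T_Ru$ and integrate by parts in the transport term. With $\beta:=\lambda e_1-U+\xi-J_lu$, this gives
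\begin{multline*}
\frac12\frac d{dt}\int\theta_R|\tilde u|^2\le\frac CR\big(\|\nabla u\|_2+\|\beta\otimes u\|_2\big)\|u\|_2\\
+C\Big(R^{-1/2}+\|\nabla U\|_{2,\R^3\setminus B_R}+\|\nabla U\|_{3,\R^3\setminus B_R}\Big)\|\nabla u\|_2\|u\|_2 ,
\end{multline*}
where we used $\|(\xi-u)\cdot\nabla U\|_{3/2}\le C\|\nabla u\|_2$. As $\|\beta\otimes u\|_2$ is bounded in $L^{4/3}(0,T)$, the right-hand side tends to $0$ in $L^1(0,T)$, uniformly in $l$. The initial value of $\int\theta_R|\tilde u|^2$ does not depend on $l$ and tends to $0$. This proves \eqref{eq:tight}.

(b) Let $\mathsf A$ be the nonnegative self-adjoint operator in $\cH$ defined by the form $(\nabla u,\nabla\varphi)$ on $\cV$. Its domain embeds in $W^{2,2}(\Omega)$, by regularity for the Stokes problem \cite[Theorems IV.5.1 and V.5.3]{Gab}. The spring term and the linear part of $N$ define a bounded map from $\cV\times\R^3$ into $\cH$. The quadratic part obeys
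\[
\|(u_*-u)\cdot\nabla u'\|_2\le C\|u\|_{1,2}\|u'\|_{2,2,\Omega}.
\]
Maximal $L^2$-regularity for $\mathsf A$ and the contraction principle thus give, for small data, a strong solution $(u',\chi')$ on $[0,2]$ with $\sup\|u'\|_{1,2}\le C(\|u^0\|_{1,2}+|\chi^0|)$.

Next, any strong solution $(u',\chi')$ coincides with any weak solution $(u,\chi)$ having the same data. Indeed, by density $u'$ may be used in \eqref{eq:weak}. Combining the result with \eqref{eq:sei} and the equation for $u'$, we find that the energy $E'$ of $(u'',\chi''):=(u-u',\chi-\chi')$ satisfies
\[
E'(t)+\int_0^t\|\nabla u''\|_2^2\le\int_0^t((u''_*-u'')\cdot\nabla(U+u'),u'')\le C\int_0^t(1+\|u'\|_{2,2,\Omega})\|\nabla u''\|_2\|u''\|_2 .
\]
Gronwall's lemma gives $E'=0$.

(c) Using \eqref{eq:Nuu} and \eqref{eq:sei} from an admissible time in $(t-2,t-1)$, we get $\int_{t-1}^t\|\nabla u\|_2^2\le C\sup_{[t-2,t]}E$. Hence some admissible $s\in(t-1,t)$ has $\|u(s)\|_{1,2}^2+|\chi(s)|^2\le C\sup_{[t-2,t]}E$. After decreasing $\varepsilon_1$, the proof of (b) applies on $[s,s+2]$.
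\end{proof}

\section{Main results on the stability of equilibria}\label{sec:main}

\subsection{The wake of an equilibrium}\label{sec:eq}

Let
\[
d:=\|\nabla U\|_2>0,\qquad a(k):=|k|^2-i\lambda k_1 .
\]
Thus $a$ is the symbol of $-\Delta-\lambda\partial_1$.

\begin{lem}\label{lem:wake}
For every $\lambda>0$ and every equilibrium, $\lambda F_1=d^2$ and $\wh U=\Phi/a$, where $|\Phi(k)|\le C(1+|k|)$ and $\Phi(k)=\PP(k)F+o(1)$ as $k\to0$.
\end{lem}

\begin{proof}
Multiply the steady equation by $\zeta(\cdot/R)U$ and integrate by parts over $\Omega$. The terms containing a derivative of the cut-off tend to zero as $R\to\infty$, because $\|\nabla[\zeta(\cdot/R)]\|_3$ is constant and, by \eqref{eq:class}, $|U|(|U|+|\nabla U|+|p_0|)\in L^{3/2}(\Omega)$. This gives $d^2=\lambda F_1$. In the same way,
\begin{equation}\label{eq:steady}
\ell(\varphi):=(\nabla U,\nabla\varphi)+((U-\lambda e_1)\cdot\nabla U,\varphi)=F\cdot\varphi_*\qquad(\varphi\in\cV).
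\end{equation}
The expression $\ell(\varphi)$ makes sense for all $\varphi\in W^{1,2}$, and
\begin{equation}\label{eq:ell}
|\ell(\varphi)|\le c\,(1+\lambda+d)\,d\,\|\varphi\|_{1,2}.
\end{equation}
Let $g$ be the compactly supported distribution $\psi\mapsto\ell(\sL\psi)$. Its Fourier transform is continuous, and \eqref{eq:steady}, \eqref{eq:ell} and Lemma \ref{lem:cut} give
\begin{equation}\label{eq:g}
\wh g(0)=F,\qquad |\wh g(k)|\le c\,(1+\lambda+d)\,d\,(1+|k|).
\end{equation}
For solenoidal $\psi\in W^{1,2}$ we have $\ell(\sR\psi)=0$, that is, $\ell(\psi)=g(\psi)$. In Fourier variables,
\begin{equation}\label{eq:Phi}
a\,\wh U=\PP\big(\wh g-\wh{U\cdot\nabla U}\big)=:\Phi .
\end{equation}
By \eqref{eq:class}, $U\cdot\nabla U=\Div(U\otimes U)$ is integrable, and its integral is zero because $U\otimes U\in L^{3/2}$. The lemma follows.
\end{proof}

\begin{theo}\label{th:void}
For every body, every $\lambda>0$ and every equilibrium, $\lambda_2=0$. More precisely, the second supremum in \eqref{eq:l12} is $+\infty$ already over fields with compact support.
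\end{theo}

\begin{proof}
Write $k=(k_1,k')$. In the region $|k_1|\le|k'|^2$, Lemma \ref{lem:wake} gives $e_1\cdot\Phi(k)\to F_1>0$ as $k\to0$, while $|a(k)|\le(2+\lambda)|k'|^2$ for $|k'|\le1$. So, for small $\epsilon>0$,
\[
\int_{\R^3}\frac{k_2^2}{|k|^2}|\wh U|^2\,dk\ge C^{-1}\int_{|k'|<\epsilon}\frac{k_2^2}{|k'|^4}\,dk'=\infty .
\]
Since $\partial_2U\in L^2$ is solenoidal, there are therefore solenoidal $\psi_l\in C_0^\infty(\R^3)$ with $\|\nabla\psi_l\|_2\le1$ and $(\partial_2U,\psi_l)\to+\infty$. The fields $\varphi_l:=\sL e_2+\sR\psi_l$ are compactly supported, bounded in $\cD$, and equal to $e_2$ in $\Omega_0$. As $U\in L^3$, the numbers $(\varphi_l\cdot\nabla\varphi_l,U)$ are bounded. On the other hand,
\[
-(e_2\cdot\nabla\varphi_l,U)=(\partial_2U,\psi_l)+(\partial_2U,\sL(e_2-\psi_l))\to+\infty .\qedhere
\]
\end{proof}

We next show that, for small $\lambda$, the size of the wake is governed by the capacity. Put
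\[
M:=\sup_{0<|k|\le1}|\Phi(k)|<\infty .
\]

\begin{prop}\label{prop:small}
There is an absolute constant $\lambda_0\in(0,1]$ such that, if $\lambda\le\lambda_0$, then $\lambda<\lambda_1$, the equilibrium is unique, and
\begin{equation}\label{eq:small}
d+M+\|U\|_{3,\infty}+\|U\|_{10/3}\le c\,\lambda\sqrt\Gamma .
\end{equation}
\end{prop}

\begin{proof}
Take $\varphi=\sL H$ in \eqref{eq:steady}, with $H$ from Lemma \ref{lem:drag}. By \eqref{eq:ell}, $d^2=\lambda F_1\le c\lambda\sqrt\Gamma\,(2+d)\,d$. Since $\Gamma\le4\pi$, for small $\lambda_0$ this gives $d\le c\lambda\sqrt\Gamma\le c\lambda$.

Let $A_1:=\|\wh U\|_{3/2,\infty}$. H\"older's inequality gives $\|\wh U\|_{3/2,\{|k|>1\}}\le cd$, so $A_1$ is finite by Lemma \ref{lem:wake}. We have
\[
\|U\|_{3,\infty}\le cA_1,\qquad \|\wh{U\cdot\nabla U}\|_{6,\infty}\le c\|U\cdot\nabla U\|_{6/5,\infty}\le c\,dA_1 .
\]
The set $\{|a|<s\}$ has measure at most $2\pi s^2/\lambda$, whence $\|1/a\|_{2,\infty}\le c\lambda^{-1/2}$. Using \eqref{eq:g} and \eqref{eq:Phi} for $|k|\le1$, we find
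\[
A_1\le cd+c\lambda^{-1/2}dA_1\le cd+c\lambda^{1/2}A_1 .
\]
Thus $A_1\le cd$ for small $\lambda_0$. Hence $\|U\|_{3,\infty}\le cd$ and, by interpolation with $L^6$, $\|U\|_{10/3}\le cd$.

Now let $A_2:=\sup|\Phi(k)|/(1+|k|)<\infty$. By the symmetry of the convolution,
\[
|\wh{U\cdot\nabla U}(k)|\le c\,|k|\int_{|l|\le|k-l|}|\wh U(l)|\,|\wh U(k-l)|\,dl .
\]
The part of the integral where $|l|\ge1$ is at most $cd^2$. In the remaining part,
\[
|\wh U(k-l)|\le A_2\,(2+|k|)\max\{|l|,|k|/2\}^{-2}.
\]
Since $\int_{|l|<r}|\wh U|\le cA_1r$, a dyadic decomposition gives $\int|\wh U(l)|\max\{|l|,|k|/2\}^{-2}dl\le cd/|k|$. Inserting these bounds in \eqref{eq:Phi}, we obtain $A_2\le cd+cd^2+cdA_2$. So $M\le2A_2\le cd$ for small $\lambda_0$, and \eqref{eq:small} is proved.

Finally, \eqref{eq:hardy} and \eqref{eq:small} yield $\lambda/\lambda_1\le c\lambda<1$. Uniqueness then follows from \cite[Theorem 6]{BGG}.
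\end{proof}

\subsection{Unconditional asymptotic stability}\label{sec:stab}

\subsubsection{A universal threshold}

\begin{theo}\label{th:main}
There is an absolute constant $\lambda_*>0$ with the following property. For every body $\Omega_0$, all $\omega_{\sf n},\varpi>0$ and every $\lambda\in(0,\lambda_*]$, the equilibrium is unique. For all $(u^0,\chi^0)\in\cH\times\R^3$ problem \eqref{eq:pert} has a weak solution, and every weak solution has these properties.

{\rm(i)} For all $t\ge0$,
\begin{equation}\label{eq:stab}
m|\dot\chi(t)|^2+\kappa|\chi(t)|^2+\Gamma\int_0^t|\dot\chi|^2\le2E(0),\qquad E(t)\le\big(1+c\lambda\kappa^{-1/2}\big)^2E(0).
\end{equation}

{\rm(ii)} There is $t_0\ge0$ such that the solution is strong on $[t_0,T]$ for all $T>t_0$, and
\[
\lim_{t\to\infty}\big(\|u(t)\|_2+\|\nabla u(t)\|_2+\|u(t)\|_6+|\dot\chi(t)|+|\chi(t)|\big)=0 .
\]

{\rm(iii)} There is $\varepsilon=\varepsilon(\Omega,\lambda,\omega_{\sf n},\varpi)>0$ such that, if $u^0\in\cV$ and $\|u^0\|_{1,2}+|\chi^0|\le\varepsilon$, then the weak solution is unique and one can take $t_0=0$.
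\end{theo}

The proof is given in Sections \ref{sec:lem} and \ref{sec:proof}. We first make two comments.

\begin{rem}
Parts (ii) and (iii) contain the conclusions of \cite[Theorem 8]{BGG}. The hypothesis $\lambda<\lambda_2$, which is never satisfied by Theorem \ref{th:void}, is replaced by a condition on $\lambda$ alone. Smallness of the data is needed only for uniqueness and regularity before the time $t_0$.
\end{rem}

\begin{rem}
The stream is an unlimited source of energy. Nevertheless, by \eqref{eq:stab}, the energy of the oscillator never exceeds the initial energy of the perturbation, whatever the mass and the natural frequency. By (ii), problem \eqref{eq:pert} has no nonzero time-periodic weak solution when $\lambda\le\lambda_*$.
\end{rem}

\subsubsection{The moving wake and some technical lemmas}\label{sec:lem}

Here $\lambda>0$ is arbitrary, and $(u,\chi)$ is a fixed weak solution. The term of \eqref{eq:pert} responsible for Theorem \ref{th:void} is $\xi\cdot\nabla U$, and the trouble comes from its low frequencies. We split
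\[
U=U^\flat+U^\sharp,\qquad U^\flat:=\Pi U,\qquad \|U^\sharp\|_2\le d ,
\]
put $b:=\lambda e_1+\xi$, and define $V$ by
\begin{equation}\label{eq:V}
\partial_tV=\Delta V+b\cdot\nabla V+\xi\cdot\nabla U^\flat\quad\text{in }\R^3\times(0,\infty),\qquad V(0)=0 .
\end{equation}
Explicitly,
\begin{equation}\label{eq:V1}
\wh V(t,k)=\wh{U^\flat}(k)\int_0^te^{-a(k)(t-s)}\,e^{ik\cdot(\chi(t)-\chi(s))}\,ik\cdot\xi(s)\,ds .
\end{equation}
Since $\xi$ is locally bounded, $V\in W^{1,\infty}(0,T;W^{j,2})$ for all $j$ and $T$. The field $V$ is solenoidal and $V=\Pi V$. By Bernstein's inequality, $V$ and its first and second space derivatives are bounded pointwise by $c\|V\|_5$, and $\|V\|_q\le c\|V\|_2$ for $q\ge2$. We also define $V^0$ and $\Lambda$ by
\begin{gather}
\wh{V^0}(t,k):=e^{ik\cdot\chi(t)}e^{-a(k)t}\big(e^{-ik\cdot\chi^0}-1\big)\wh{U^\flat}(k),\notag\\
\Lambda:=\frac1{32\pi^2\lambda}\int_{S^1}(\omega\cdot\chi^0)^2\,|F\times\omega|^2\,d\omega ,\label{eq:Lambda}
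\end{gather}
where $S^1$ is the unit circle of $e_1^\perp$ and $d\omega$ is arc length.

The first bound in the next lemma does not depend on the path of the body. Pointwise Fourier bounds of this kind were used for moving point forces by Karch and Zheng \cite{KZ}.

\begin{lem}\label{lem:V}
Let $X(t):=\max_{[0,t]}|\chi|$ and $K(t):=\min\{t^{-7/10},\lambda^{-4/5}t^{-11/10}\}$, so that $\int_0^\infty K=c\lambda^{-3/5}$. Then
\begin{gather}
\|V(t)\|_{3,\infty}+\|V(t)\|_{10/3}+\|V(t)\|_5\le cM,\qquad \|V(t)\|_2\le cMX(t),\label{eq:Va}\\
\|V(t)\|_5\le cM\,(K*|\xi|)(t),\label{eq:Vb}\\
\|V(t)-V^0(t)\|_2\le cM\Big(|\chi(t)|+\int_0^t(1+t-s)^{-5/4}|\chi(s)|\,ds\Big),\label{eq:Vc}\\
\|V^0(t)\|_5\le cM|\chi^0|(1+t)^{-7/10},\qquad \lim_{t\to\infty}t\,\|V^0(t)\|_2^2=\Lambda .\label{eq:Vd}
\end{gather}
\end{lem}

\begin{proof}
Let $\eta(s):=1-e^{-ik\cdot\chi(s)}$. An integration by parts in \eqref{eq:V1} gives, for $|k|\le1$,
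\begin{equation}\label{eq:V2}
e^{-ik\cdot\chi(t)}\wh V(t)=\frac\Phi a\,\eta(t)-\frac\Phi a\,e^{-at}\eta(0)-\Phi\int_0^te^{-a(t-s)}\eta(s)\,ds .
\end{equation}
We have $|\eta|\le\min\{2,|k||\chi|\}$ and $|a|\ge\operatorname{Re}a=|k|^2$. Hence $|\wh V|\le3M|k|^{-2}\min\{2,|k|X\}$, and \eqref{eq:Va} follows from the Hausdorff--Young inequality. The middle term in \eqref{eq:V2} corresponds to $V^0$. Taking the $L^2$ norm of the other two, we get \eqref{eq:Vc}.

Next, \eqref{eq:V1} gives
\[
\|V(t)\|_5\le c\|\wh V(t)\|_{5/4}\le cM\,(I^{4/5}*|\xi|)(t),\qquad I(t):=\int_{|k|\le1}\Big(\frac{|k|}{|a|}e^{-t|k|^2}\Big)^{5/4}dk .
\]
Likewise, $\|V^0(t)\|_5\le cM|\chi^0|I(t)^{4/5}$. From $|a|\ge|k|^2$ we obtain $I(t)\le c(1+t)^{-7/8}$, which proves the first part of \eqref{eq:Vd}. For a second bound on $I$, write
\[
k=r\big(\mu e_1+\sqrt{1-\mu^2}\,\omega\big),\qquad \omega\in S^1,\qquad\mu=r\nu/\lambda,\qquad|\nu|\le\lambda/r .
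\]
Then $|a|^2=r^4(1+\nu^2)$ and $dk=\lambda^{-1}r^3\,dr\,d\nu\,d\omega$. Therefore
\[
I(t)\le\frac{2\pi}\lambda\int_{\R}\frac{d\nu}{(1+\nu^2)^{5/8}}\int_0^\infty r^{7/4}e^{-tr^2}dr=c\,\lambda^{-1}t^{-11/8},
\]
and \eqref{eq:Vb} follows. In the same variables, with $r=\varrho/\sqrt t$,
\[
t\,\|V^0(t)\|_2^2=\frac1{(2\pi)^3\lambda}\iiint\frac{|\eta(0)|^2}{r^2}\,|\Phi(k)|^2\,\frac{\varrho\,e^{-2\varrho^2}}{1+\nu^2}\,d\varrho\,d\nu\,d\omega ,
\]
the integral being over $\varrho\le\sqrt t$, $|\nu|\le\lambda\sqrt t/\varrho$, $\omega\in S^1$. For fixed $(\varrho,\nu,\omega)$ and $t\to\infty$, we have $k\to0$ and $k/|k|\to\omega$. The first two factors are bounded and, by Lemma \ref{lem:wake}, tend to $(\omega\cdot\chi^0)^2$ and $|F\times\omega|^2$. The integrals in $\varrho$ and $\nu$ equal $\frac14$ and $\pi$, so dominated convergence completes the proof.
\end{proof}

We now cut $V$ off near the body. Fix solenoidal fields $\phi_1,\phi_2,\phi_3\in C_0^\infty(\Omega)$; {\it they will be zero except in Section \ref{sec:stiff}}. Set
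\[
Y:=\sL V-\sum_j\chi_j\phi_j,\qquad Z:=V-Y,\qquad W:=U+Z,\qquad w:=u-Z .
\]
Then $Z\in W^{1,\infty}(0,T;\cV\cap W^{2,2})$, $Z_*=0$ and $w_*=\xi$. The field $W$ is our comparison flow. We measure $w$ and $Z$ by
\[
\cE:=\tfrac12\langle w,w\rangle+\tfrac\kappa2|\chi|^2,\qquad y:=\|\nabla w\|_2,\qquad z:=\|V\|_5+\Big\|\sum_j\chi_j\phi_j\Big\|_{2,2},\qquad D:=y+z ,
\]
and we introduce
\begin{gather*}
\mathbb S:=W\otimes W-U\otimes U,\qquad \mathbb G:=w\otimes w+W\otimes w+w\otimes W+\mathbb S,\qquad f:=f_0+f_1,\\
f_0:=\xi\cdot\nabla U^\sharp+\sL(\xi\cdot\nabla U^\flat)-\sum_j\xi_j\phi_j,\qquad
f_1:=\sL(\Delta V+b\cdot\nabla V)-\Delta Y-b\cdot\nabla Y .
\end{gather*}
All terms of $f$, except $\xi\cdot\nabla U^\sharp$, are supported in $\overline{B_3}\cup\bigcup_j\operatorname{supp}\phi_j$. By \eqref{eq:cap} and Lemma \ref{lem:cut},
\begin{equation}\label{eq:abs}
\sqrt\Gamma\,|\xi|\le y,\qquad\|Z\|_5\le cz,\qquad |\mathbb S|\le(|U|+|W|)|Z|,\qquad\|f_1\|_2\le c\,(1+\lambda+|\xi|)\,z .
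\end{equation}
By \eqref{eq:Va}, $z+\|Z\|_q\le CX$ for $2\le q\le6$. With \eqref{eq:class}, this gives
\begin{equation}\label{eq:rough}
\|W\|_{30/13}+\|W\|_6\le C,\qquad\|\mathbb S\|_{5/3}+\|\mathbb S\|_2\le Cz,\qquad\|f\|_2\le CD .
\end{equation}
In \eqref{eq:rough} and in the next lemma, $C$ depends only on $\Omega,U,m,\phi_j$ and on an upper bound for $X(t)$. In particular, it does not depend on $\kappa$.

\begin{lem}\label{lem:w}
For all $\varphi\in W^{1,\infty}(0,T;\cV)$,
\begin{equation}\label{eq:w}
\frac d{dt}\langle w,\varphi\rangle-\langle w,\partial_t\varphi\rangle+(\nabla w,\nabla\varphi)+\kappa\chi\cdot\varphi_*=(b\cdot\nabla w+f,\varphi)+(\mathbb G,\nabla\varphi).
\end{equation}
For every admissible $s$ and all $t\ge s$,
\begin{equation}\label{eq:wen}
\cE(t)+\int_s^ty^2\le\cE(s)+\int_s^t\mathcal R,\qquad\mathcal R:=(w\cdot\nabla w,W)+(\mathbb S,\nabla w)+(f,w).
\end{equation}
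If $\rho>0$ is of class $C^1$ and $0\le\rho'\le2\rho$, then
\begin{equation}\label{eq:spring}
\kappa\int_0^t\rho|\chi|^2\le\frac C{\sqrt\kappa}\big(\rho(0)\cE(0)+\rho(t)\cE(t)\big)+C\int_0^t\rho\Big(y^2+\frac{D^2+\cE y^2}\kappa\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $N(u)=b\cdot\nabla u+\xi\cdot\nabla U-\Div\mathbb G$, while \eqref{eq:V} gives $\partial_tZ-\Delta Z=b\cdot\nabla Z+\xi\cdot\nabla U-f$. Thus
\begin{equation}\label{eq:id}
N(u)-\partial_tZ+\Delta Z=b\cdot\nabla w+f-\Div\mathbb G\qquad\text{in }\R^3 .
\end{equation}
Since $\langle Z,\varphi\rangle=(Z,\varphi)$, equation \eqref{eq:w} follows from \eqref{eq:weak}.

Next, $\cE=E-\langle u,Z\rangle+\frac12\|Z\|_2^2$. From \eqref{eq:sei}, and from \eqref{eq:weak} with $\varphi=Z$, we get
\[
\cE(t)-\cE(s)\le\int_s^t\big[(N(u)-\partial_tZ,w)-(\nabla u,\nabla w)\big]=\int_s^t\big[(N(u)-\partial_tZ+\Delta Z,w)-y^2\big].
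\]
At almost every time $w\in\cV$, so $((b-W-w)\cdot\nabla w,w)=0$. Hence \eqref{eq:id} yields \eqref{eq:wen}.

For \eqref{eq:spring} we use the classical device of multiplying the momentum balance by the displacement. Let $P\in\R^3$ have components $\langle w,\sL e_j\rangle$. Taking $\varphi=\sL e_j$ in \eqref{eq:w}, and using \eqref{eq:rough} and $\|w\otimes w\|_{3/2}\le c\|w\|_2\,y$, we find
\[
\dot P+\kappa\chi=r,\qquad|r|\le C(D+\cE^{1/2}y),\qquad|P|\le C\min\{y,\cE^{1/2}\}.
\]
It follows that
\[
\kappa\int_0^t\rho|\chi|^2=-\big[\rho\,P\cdot\chi\big]_0^t+\int_0^t\big(\rho\,P\cdot\xi+(\rho r+\rho'P)\cdot\chi\big).
\]
Since $|P\cdot\chi|\le C\kappa^{-1/2}\cE$ and $|P\cdot\xi|\le Cy^2$, Young's inequality gives \eqref{eq:spring}.
\end{proof}

In an exterior domain the dissipation does not control $\|w\|_2$. The next lemma makes up for this. Put
\[
h(t):=\|e^{t\Delta}u^0\|_2,\qquad J(t):=(1+t)^{-13/20},
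\]
where $e^{t\Delta}$ is the heat semigroup of $\R^3$. In the next two lemmas $C$ may depend on the solution.

\begin{lem}\label{lem:dual}
If $\cE$ is bounded on $[0,\infty)$, then for almost every $t>0$
\begin{equation}\label{eq:dual}
\big|\,\|w(t)\|_2-h(t)\big|\le C\big((1+t)^{-3/4}+y(t)+(J*D)(t)\big).
\end{equation}
\end{lem}

\begin{proof}
The functions $\chi$, $\xi$ and $\|w\|_2$ are bounded, so \eqref{eq:rough} holds uniformly in time. By H\"older's inequality,
\begin{equation}\label{eq:G}
\|w\otimes w\|_{3/2}+\|\mathbb G-w\otimes w\|_{5/3}\le CD .
\end{equation}
Fix $t$ with $w(t)\in\cV$, and a solenoidal $\psi=\Pi\psi$ with $\|\psi\|_2=1$. For $0\le s\le t$ define $\Psi(s)$ by
\[
\wh\Psi(s)=e^{-\overline a\,(t-s)-ik\cdot(\chi(t)-\chi(s))}\,\wh\psi ,
\]
so that $\partial_s\Psi+\Delta\Psi-b\cdot\nabla\Psi=0$ and $\Psi(t)=\psi$. The Hausdorff--Young and H\"older inequalities give
\[
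\sum_{j=0}^2\|\nabla^j\Psi\|_\infty+\|\partial_s\Psi\|_\infty+\|\nabla\Psi\|_3\le C(1+t-s)^{-3/4},\qquad\|\nabla\Psi\|_{5/2}\le cJ(t-s).
\]
In particular, $\|\sL\Psi\|_{2,2}+\|\sL\partial_s\Psi\|_2\le C(1+t-s)^{-3/4}$.

Take $\varphi=\sR\Psi$ in \eqref{eq:w}. Using $\varphi_*=0$, the equation for $\Psi$, and $(\xi\cdot\nabla U^\sharp,\Psi)=0$, we obtain
\begin{align*}
\frac d{ds}(w,\sR\Psi)={}&(\mathbb G,\nabla\sR\Psi)+(f-\xi\cdot\nabla U^\sharp,\Psi)-(b\cdot\nabla w+f,\sL\Psi)\\
&-(w,\sL\partial_s\Psi)+(\nabla w,\nabla\sL\Psi).
\end{align*}
By \eqref{eq:G}, the first term is bounded by $CJ(t-s)D(s)$. The others are integrals over a fixed ball, and are bounded by $C(1+t-s)^{-3/4}D(s)$. We integrate over $(0,t)$. As $w(0)-u^0$ has compact support and $|(w(t),\sL\psi)|\le cy(t)$, we find that $|(w(t),\psi)-(u^0,\Psi(0))|$ is bounded by the right-hand side of \eqref{eq:dual}.

The suprema over $\psi$ of $(w(t),\psi)$ and $(u^0,\Psi(0))$ are $\|\Pi w(t)\|_2$ and $\|\Pi e^{t\Delta}u^0\|_2$. It remains to note that $\|(I-\Pi)w\|_2\le y$ and $\|(I-\Pi)e^{t\Delta}u^0\|_2\le e^{-t}\|u^0\|_2$.
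\end{proof}

\begin{lem}\label{lem:conv}
If $\cE$ is bounded and $D,\chi\in L^2(0,\infty)$, then statement {\rm(ii)} of Theorem \ref{th:main} holds.
\end{lem}

\begin{proof}
We have $h(t)\to0$ and, since $J,D\in L^2(0,\infty)$, also $(J*D)(t)\to0$. Choose admissible times $s_l\to\infty$ at which \eqref{eq:dual} holds and $y(s_l)+|\chi(s_l)|\to0$. Then $\cE(s_l)\to0$. An integration by parts gives
\begin{equation}\label{eq:sharp}
|(\xi\cdot\nabla U^\sharp,w)|\le d\,|\xi|\,y .
\end{equation}
Together with \eqref{eq:rough}, this shows that $|\mathcal R|\le CD^2$. By \eqref{eq:wen},
\[
\sup_{t\ge s_l}\cE(t)\le\cE(s_l)+C\int_{s_l}^\infty D^2\to0 .
\]
In particular $\chi(t)\to0$. Then \eqref{eq:Vc} and \eqref{eq:Vd} give $\|Z(t)\|_2\to0$, so $E(t)\to0$. We conclude by Proposition \ref{prop:sol}(c) and the Sobolev inequality.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

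Let $\lambda\le\lambda_*\le\lambda_0$. The number $\lambda_*$ will be lowered finitely many times, here and once in Section \ref{sec:rate}, always in terms of absolute constants. Uniqueness of the equilibrium and existence of weak solutions are given by Propositions \ref{prop:small} and \ref{prop:sol}. We take $\phi_j=0$, so that $Z=\sR V$, $z=\|V\|_5$ and $\cE(0)=E(0)$.

\smallskip
{\bf Part 1: the energy estimate.}
By \eqref{eq:small} and \eqref{eq:abs},
\begin{equation}\label{eq:key}
(d+M)\,|\xi|\le c\lambda\sqrt\Gamma\,|\xi|\le c\lambda\,y .
\end{equation}
This is the point where the shape of the body drops out. Moreover, \eqref{eq:small}, \eqref{eq:Va} and Lemma \ref{lem:cut} give
\[
\|W\|_{3,\infty}+\|W\|_{10/3}+\|U\|_{10/3}\le c\lambda,\qquad z\le cM .
\]
As in the stability theory of flows that are small in weak $L^3$ \cite{KPS,HS}, we use \eqref{eq:hardy} for the first term of $\mathcal R$. With \eqref{eq:abs}, \eqref{eq:sharp} and \eqref{eq:key}, we get
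\begin{gather*}
|(w\cdot\nabla w,W)|+|(\xi\cdot\nabla U^\sharp,w)|\le c\lambda y^2,\qquad|(\mathbb S,\nabla w)|\le c\lambda zy,\\
\|f-\xi\cdot\nabla U^\sharp\|_2\le c\,(d|\xi|+z+M|\xi|)\le c\,(z+\lambda y).
\end{gather*}
The last field vanishes outside $B_3$, and $\|w\|_{2,B_3}\le cy$. Hence $|\mathcal R|\le c\lambda y^2+czy$. For small $\lambda_*$, \eqref{eq:wen} becomes
\begin{equation}\label{eq:en1}
\cE(t)+\frac34\int_s^ty^2\le\cE(s)+c_0\int_s^tz^2\qquad(s\text{ admissible},\ t\ge s),
\end{equation}
with an absolute constant $c_0>0$. By \eqref{eq:Vb} and \eqref{eq:key},
\begin{equation}\label{eq:mem}
z\le c\lambda\,K*y,\qquad\lambda\int_0^\infty K=c\lambda^{2/5}.
\end{equation}
Young's inequality for convolutions gives $\int_0^tz^2\le c\lambda^{4/5}\int_0^ty^2$. Lowering $\lambda_*$ and taking $s=0$ in \eqref{eq:en1}, we arrive at
\begin{equation}\label{eq:en2}
\cE(t)+\frac12\int_0^ty^2\le E(0)\qquad(t\ge0).
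\end{equation}
Since $\Gamma|\xi|^2\le y^2$, this contains the first inequality in \eqref{eq:stab}. By \eqref{eq:Va}, it also gives $\|Z\|_2\le cMX\le c\lambda\kappa^{-1/2}E(0)^{1/2}$. The second inequality follows from $E^{1/2}\le\cE^{1/2}+\|Z\|_2$.

\smallskip
{\bf Part 2: convergence.}
By \eqref{eq:mem} and \eqref{eq:en2}, $\cE$ is bounded and $D\in L^2(0,\infty)$. Then \eqref{eq:spring} with $\rho=1$ shows that $\chi\in L^2(0,\infty)$. Lemma \ref{lem:conv} proves (ii).

\smallskip
{\bf Part 3: small data.}
Choose $\varepsilon\le\varepsilon_1$ so small that \eqref{eq:stab} implies $E\le\varepsilon_1$ for all times. By Proposition \ref{prop:sol}(b),(c), every weak solution is strong on $[0,2]$ and on $[t,t+1]$ for each $t\ge2$. It is therefore strong on every $[0,T]$, and it is unique by the comparison argument in the proof of Proposition \ref{prop:sol}(b). The theorem is proved. \qed

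\subsection{The rate of decay}\label{sec:rate}

\begin{theo}\label{th:rate}
Let $0<\lambda\le\lambda_*$ and let $(u,\chi)$ be any weak solution of \eqref{eq:pert}.

{\rm(i)} For $0<\gamma\le\frac12$, as $t\to\infty$,
\[
\|u(t)\|_{1,2}+|\dot\chi(t)|+|\chi(t)|=O(t^{-\gamma})\quad\Longleftrightarrow\quad\|e^{t\Delta}u^0\|_2=O(t^{-\gamma}).
\]
In particular, both hold with $\gamma=\frac32(\frac1q-\frac12)$ if $u^0\in L^q$, $\frac65\le q<2$.

{\rm(ii)} Suppose that $\|e^{t\Delta}u^0\|_2=O(t^{-\gamma})$ for some $\gamma>\frac12$, as is the case if $u^0\in L^q$, $1\le q<\frac65$. Then $|\dot\chi(t)|+|\chi(t)|=o(t^{-1/2})$ and
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t\,\|u(t)\|_2^2=\frac1{32\pi^2\lambda}\int_{S^1}(\omega\cdot\chi^0)^2|F\times\omega|^2\,d\omega\ \ge\ \frac{F_1^2\,|e_1\times\chi^0|^2}{32\pi\lambda}.
\end{equation}
\end{theo}

\begin{rem}
Since $F_1>0$, the limit is positive if and only if $\chi^0$ is not parallel to the stream. Thus the exponent $\frac12$ cannot be improved, even when $u^0=0$, although integrable data give the rate $t^{-3/4}$ for the heat equation. The slow part of the solution is $V^0$. It describes the portion of the wake shed before $t=0$, which remains centered on the initial position of the body.
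\end{rem}

The proof uses a weighted form of \eqref{eq:en2}. For $T\ge1$ and $t>0$ put
\[
\rho(\tau):=(T+\tau)^{11/10},\qquad[g]_\rho^2:=\int_0^t\rho\,|g|^2,\qquad[g]_{\rho'}^2:=\int_0^t\rho'\,|g|^2 .
\]

\begin{lem}\label{lem:weight}
For all $g\ge0$, $T\ge1$ and $t>0$,
\[
[K*g]_\rho\le c\,\big(\lambda^{-3/5}+\lambda^{-4/5}T^{-1/10}\big)[g]_\rho,\qquad[J*g]_{\rho'}\le c\,T^{-3/20}[g]_\rho .
\]
\end{lem}

\begin{proof}
We split each convolution, evaluated at $\tau$, according to the position of the integration variable $s$. If $T+\tau\le2(T+s)$, then
\[
\rho(\tau)^{1/2}\le2\rho(s)^{1/2},\qquad\rho'(\tau)^{1/2}\le c\,(T+\tau-s)^{-1/2}\rho(s)^{1/2}.
\]
These parts are estimated by Young's inequality, since $\int_0^\infty K=c\lambda^{-3/5}$ and $\int_0^\infty(T+\sigma)^{-1/2}J(\sigma)\,d\sigma\le cT^{-3/20}$.

Otherwise $\tau-s\ge\frac12(T+\tau)$. By the Cauchy--Schwarz inequality, $\int_0^tg\le cT^{-1/20}[g]_\rho$. The remaining parts of $K*g$ and $J*g$ are therefore bounded by $cT^{-1/20}[g]_\rho$ times $\lambda^{-4/5}(T+\tau)^{-11/10}$ and $(T+\tau)^{-13/20}$, respectively. Finally,
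\[
[(T+\cdot)^{-11/10}]_\rho\le cT^{-1/20},\qquad[(T+\cdot)^{-13/20}]_{\rho'}\le cT^{-1/10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
We keep $\phi_j=0$. The constants $C$ may depend on the solution but not on $t$, nor on $T$ until it is fixed. Multiply \eqref{eq:en1} by $\rho'(s)$, integrate over $s\in(0,t)$, and add $\rho(0)$ times \eqref{eq:en1} with $s=0$. This gives
\[
\rho(t)\cE(t)+\tfrac34[y]_\rho^2\le\rho(0)E(0)+\int_0^t\rho'\cE+c_0[z]_\rho^2 .
\]
By \eqref{eq:mem} and Lemma \ref{lem:weight}, $[z]_\rho\le c(\lambda^{2/5}+T^{-1/10})[y]_\rho$. So $c_0[z]_\rho^2\le\frac14[y]_\rho^2$ if $\lambda_*$ is small and $T$ is large. Taking into account \eqref{eq:spring} and the boundedness of $\cE$, we obtain
\begin{equation}\label{eq:Theta}
\Theta(t):=\rho(t)\cE(t)+[D]_\rho^2+[\chi]_\rho^2\le C\rho(0)+C\int_0^t\rho'\cE .
\end{equation}
Since $\rho'\le2\rho/T$, Lemmas \ref{lem:dual} and \ref{lem:weight} give
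\begin{equation}\label{eq:two}
\big[\,\|w\|_2-h\,\big]_{\rho'}^2+[\chi]_{\rho'}^2\le CT^{1/10}+CT^{-3/10}\,\Theta(t).
\end{equation}
Recall that $\cE$ is comparable with $\|w\|_2^2+|\chi|^2$ and that $\Theta(t)$ is finite. We insert \eqref{eq:two} in \eqref{eq:Theta} and fix $T$ so large that $\Theta(t)$ can be absorbed on the left. This yields the first of the inequalities
\[
\rho(t)\cE(t)\le C\Big(1+\int_0^t\rho'h^2\Big),\qquad\int_0^t\rho'h^2\le C\Big(1+\int_0^t\rho'\cE\Big).
\]
The second follows by inserting \eqref{eq:Theta} in \eqref{eq:two}. As $h$ is nonincreasing, $\int_0^t\rho'h^2\ge(\rho(t)-\rho(0))h(t)^2$. Therefore
\begin{equation}\label{eq:equiv}
\cE(t)=O(t^{-2\gamma})\quad\Longleftrightarrow\quad h(t)=O(t^{-\gamma})\qquad\big(0<\gamma<\tfrac{11}{20}\big).
\end{equation}

For $\gamma$ in this range, if either $E$ or $\cE$ is $O(t^{-2\gamma})$, then $|\chi|=O(t^{-\gamma})$, and \eqref{eq:Vc} gives $\|V-V^0\|_2=O(t^{-\gamma})$. If $\gamma\le\frac12$, it follows from \eqref{eq:Vd} that $\|Z\|_2=O(t^{-\gamma})$. We may then replace $\cE$ by $E$ in \eqref{eq:equiv}, and Proposition \ref{prop:sol}(c) gives (i).

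In (ii) we may assume $\frac12<\gamma<\frac{11}{20}$. By \eqref{eq:equiv}, $\|w\|_2+|\dot\chi|+|\chi|=O(t^{-\gamma})$. Since $u-V^0=w+\sR(V-V^0)-\sL V^0$,
\[
\|u-V^0\|_2\le\|w\|_2+c\|V-V^0\|_2+c\|V^0\|_5=O(t^{-\gamma}).
\]
So the limit in \eqref{eq:limit} equals $\Lambda$, by \eqref{eq:Vd}. The lower bound holds because $|F\times\omega|\ge F_1$ for $\omega\in S^1$.
\end{proof}

\subsection{Stability up to the uniqueness threshold for stiff springs}\label{sec:stiff}

For a fixed body, $\lambda<\lambda_1$ is the classical condition of energy stability. We show that it suffices for the coupled system as well, provided the spring is stiff. No other restriction is placed on $\lambda$.

\begin{theo}\label{th:stiff}
Let $\lambda>0$ be such that $\lambda<\lambda_1(\lambda)$, and let $\varpi>0$. There are $\kappa_0,\varepsilon_0,C>0$, depending only on $\Omega$, $\lambda$ and $\varpi$, with the following property. If $\kappa=\omega_{\sf n}^2/\varpi\ge\kappa_0$, then every weak solution with
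\[
E(0)\le\varepsilon_0\,\kappa
\]
satisfies $E(t)\le CE(0)$ for all $t\ge0$, as well as statements {\rm(ii)} and {\rm(iii)} of Theorem \ref{th:main}.
\end{theo}

\begin{proof}
We assume $\kappa\ge1$. All constants below are independent of $\kappa$ and of the solution. Put $\beta:=\frac14(1-\lambda/\lambda_1)>0$.

\smallskip
{\bf Part 1: choice of the fields $\phi_j$.}
Since $U\in L^3$ and $U^\sharp\in L^2$, the quadratic form
\[
Q(\varphi):=(\varphi\cdot\nabla\varphi,U)-(\varphi_*\cdot\nabla\varphi,U^\sharp)+(\sL(\varphi_*\cdot\nabla U^\flat),\varphi)
\]
is bounded on $\cD$. Let $\varphi'$ be the orthogonal projection of $\varphi$ onto $\cD_0$. The difference $\varphi-\varphi'$ is a linear function of $\varphi_*$. Hence there are $\ell_j\in\cD'$ such that
\[
Q(\varphi)=Q(\varphi')+\sum_j\varphi_{*j}\,\ell_j(\varphi).
\]
By \eqref{eq:l12}, $Q(\varphi')\le(1-4\beta)\|\nabla\varphi\|_2^2$.

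The functionals $(\phi,\cdot)$, with $\phi\in C_0^\infty(\Omega)$ solenoidal, are dense in $\cD'$. Indeed, if they all vanish at $\varphi\in\cD$, then $\operatorname{curl}\varphi=0$ in $\Omega$, hence almost everywhere in $\R^3$, and so $\|\nabla\varphi\|_2=\|\operatorname{curl}\varphi\|_2=0$. Approximating the $\ell_j$ and using \eqref{eq:cap}, we can choose the $\phi_j$ so that
\begin{equation}\label{eq:Q}
Q(\varphi)-\sum_j\varphi_{*j}\,(\phi_j,\varphi)\le(1-3\beta)\|\nabla\varphi\|_2^2\qquad(\varphi\in\cD).
\end{equation}

\smallskip
{\bf Part 2: the energy estimate.}
For $\varphi=w$, the left-hand side of \eqref{eq:Q} is $(w\cdot\nabla w,U)+(f_0,w)$. As long as $X\le1$, we deduce from \eqref{eq:abs}, \eqref{eq:rough} and $z+\|Z\|_3\le CX$ that
\[
\mathcal R\le(1-3\beta+C_0X)\,y^2+C_0\,zy .
\]
Let $X_0:=\min\{1,\beta/C_0\}$. If $X(t)\le X_0$, then \eqref{eq:wen} gives
\[
\cE(t)+\beta\int_0^ty^2\le\cE(0)+C\int_0^tz^2 .
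\]
By \eqref{eq:Vc}, \eqref{eq:Vd} and Bernstein's inequality, $\int_0^tz^2\le C(|\chi^0|^2+\int_0^t|\chi|^2)$. Also, $\cE(0)+|\chi^0|^2\le CE(0)$, because $\kappa\ge1$. Hence, for some $C_1\ge1$,
\begin{equation}\label{eq:GG}
\cE(t)+\int_0^tD^2\le G(t):=C_1\Big(E(0)+\int_0^t|\chi|^2\Big)\qquad\text{whenever }X(t)\le X_0 .
\end{equation}

\smallskip
{\bf Part 3: continuation.}
The functions $X$ and $G$ are continuous and nondecreasing. Set $\varepsilon_0:=X_0^2/(8C_1)$. Then $X(0)<X_0$ and $G(0)<\kappa$. Suppose that $X(t)\le X_0$ and $G(t)\le\kappa$. By \eqref{eq:GG} we have $\cE\le\kappa$ on $[0,t]$, so \eqref{eq:spring} with $\rho=1$ yields
\[
\kappa\int_0^t|\chi|^2\le C_2\,G(t).
\]
If $\kappa\ge\kappa_0:=\max\{1,2C_1C_2\}$, it follows that
\[
G(t)\le2C_1E(0)\le\tfrac14X_0^2\,\kappa<\kappa,\qquad X(t)^2\le\frac{2G(t)}\kappa\le\tfrac12X_0^2 .
\]
By continuity, these bounds hold for all $t\ge0$. Thus $\cE\le2C_1E(0)$ and $D,\chi\in L^2(0,\infty)$. Since $\|Z\|_2\le CX$, we also get $E\le CE(0)$. Statement (ii) now follows from Lemma \ref{lem:conv}, and (iii) follows as in Part 3 of Section \ref{sec:proof}.
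\end{proof}

\end{document}
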